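\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Weighted homogeneous singularities with small central node]{Koll\'ar's conjecture for weighted homogeneous surface singularities with small central node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all central nodes for which Koll\'ar's conjecture holds. More precisely, consider the rational weighted homogeneous surface singularities with a central $(-d)$-curve and $t\ge3$ branches. We show that all their smoothings have finitely generated canonical algebra if and only if $d\ge\min\{t+3,\,4t/3\}$.
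\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

J.~Koll\'ar and N.~I.~Shepherd-Barron \cite{KSB} described the smoothings $\mc X\to\Delta$ of a quotient surface singularity $X$ by $P$-resolutions. Behind their description is the finite generation of the \emph{canonical algebra}
\[
\mc R(\mc X)=\bigoplus_{m\ge0}\OO_{\mc X}(mK_{\mc X}).
\]
Koll\'ar \cite[Conjecture~6.2.1]{K91} conjectured that $\mc R(\mc X)$ is finitely generated for every one-parameter smoothing of a rational surface singularity. When it is, the central fiber of $\Proj\mc R(\mc X)$ is a \emph{$P$-modification} of $X$ inducing the smoothing. So the conjecture for $X$ implies that every component of its deformation space comes from a $P$-modification.

We say that a weighted homogeneous surface singularity has \emph{type} $(d,t)$ if its minimal resolution graph has a central $(-d)$-curve and $t\ge3$ branches. Rationality forces $d\ge t-1$. J.~Jeon and D.~Shin \cite{JS} showed that $P$-resolutions account for all components when $d\ge t+3$. H.~Park and D.~Shin treated Wahl's singularities $W(p,q,r)$, of type $(4,3)$, in \cite{PS22}. Recently they proved finite generation for all smoothings of a rational singularity with $d\ge t+3$ at every node \cite[Theorem~III]{PS26}. They also found counterexamples of types $(12,10)$, $(19,18)$ and $(21,20)$ \cite[Theorem~IV]{PS26}. We settle every type.

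\begin{theorem}\label{thm:main}
Let $t\ge3$ and $d\ge t-1$. Koll\'ar's conjecture holds for all smoothings of all rational weighted homogeneous surface singularities of type $(d,t)$ if and only if
\[
d\ \ge\ \min\{t+3,\ 4t/3\}.
\]
Equivalently, it holds exactly when $d\ge t+3$ or
\begin{equation}\label{eq:list}
(d,t)\in\{(4,3),\ (5,3),\ (6,4),\ (7,5),\ (8,6)\}.
\end{equation}
\end{theorem}

Thus, for finite generation, the bound $d\ge t+3$ is optimal for each $t\ge7$ and for no smaller $t$. The conjecture fails already with three branches. We quote the range $d\ge t+3$ from \cite{PS26} and prove everything else.

The strategy is as follows. For the types \eqref{eq:list}, we attach to $X$ the chains dual to its branches. This turns a smoothing into a deformation of $t$ lines on a plane or on a quadric cone, much like a picture deformation of de~Jong and van~Straten \cite{dJvS}. Using the minimal model program, as in \cite{KSB,PS22}, we reduce the conjecture to the finite generation of a log canonical algebra (Section~\ref{sec:log}). With so few lines, this algebra is governed by an adjoint ring on one rational surface (Section~\ref{sec:pos}).

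The counterexamples are built in Sections~\ref{sec:models} and~\ref{sec:neg} from Pinkham's smoothings of negative weight \cite{P78}. For $d=t+2$ they are homogeneous. They rest on a non-torsion line bundle, as do the examples of Zariski \cite{Z} and Cutkosky \cite{C} and the varying family in \cite{PS26}. For $d\le t+1$ we let the compactified Milnor fiber degenerate while it shrinks, and the smoothing is not homogeneous. For a suitable ratio of the two speeds, one flip produces a nef divisor that is not semiample. The flip is written down as in \cite{HTU}. The failure of semiampleness is seen by comparing two coefficients of a polynomial, in the spirit of Gonz\'alez and Karu \cite{GK}.

We work over $\mathbb C$, with the terminology of \cite{KM}. The coordinate on $\Delta$ is $s$, and a subscript $s$ denotes a fiber. Sections~\ref{sec:wh}--\ref{sec:pos} concern spaces projective over analytic germs. There we use the existence and termination of the minimal model program (MMP) for dlt threefolds; see \cite{DO,EH,F} for this setting.

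\section{Weighted homogeneous surface singularities}\label{sec:wh}

\subsection{Dual chains}
We recall some facts from \cite{OW,P77,P78}. Let $X$ have type $(d,t)$, rational central curve, and branches $n_i/q_i$. Put $\beta_i=1-q_i/n_i$. Then
\begin{equation}\label{eq:DPD}
X=\Spec\bigoplus_{k\ge0}H^0(\mathbb P^1,\lfloor kD\rfloor),\qquad D=D_0+\sum_{i=1}^t\beta_ip_i,
\end{equation}
where $D_0$ is an integral divisor of degree $d-t$. Every such $D$ of positive degree occurs. The singularity is rational if and only if $\deg\lfloor kD\rfloor\ge-1$ for all $k\ge0$. In particular, it is rational if $d\ge t$, or if $d=t-1$ and $\beta_j+\beta_l\ge1$ for some $j\ne l$.

The \emph{dual chain} $T_i$ is the chain of smooth rational curves with self-intersections $-b_{i,1},-b_{i,2},\dots$, where $1/\beta_i=[b_{i,1},b_{i,2},\dots]$. We denote its first curve by $L_i$. We will use the following observation several times.

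\begin{lemma}\label{lem:peel}
Let $B$ be a disjoint union of chains of smooth curves on a smooth surface. Suppose that $K+B+M=P+Z$, with $Z$ effective and $P$ nef. Consider a terminal segment of one of the chains, consisting of compact rational curves on which $M$ has degree zero. Then $Z$ contains the whole segment.
\end{lemma}

\begin{proof}
The divisor $K+B+M$ is negative on the last curve, so $Z$ contains that curve. It is nonpositive on each other curve of the segment. So $Z$ contains such a curve as soon as it contains the next one.
\end{proof}

\subsection{Partial compactifications}
Assume that $d-t\in\{1,2\}$. Let $(U,0)$ be $(\mathbb C^2,0)$ if $d-t=1$, and the quadric cone if $d-t=2$. The points $p_i$ give $t$ lines $L_i\subset U$. Blow up the vertex. Then blow up nodes until the exceptional curve is joined to each $L_i$ by the $i$-th branch, a $(-1)$-curve, and the rest of $T_i$, in this order. Contracting the star, we get a projective morphism $\phi\colon X^\circ\to U$. The only singular point $o$ of $X^\circ$ is isomorphic to $X$, and $T=\bigcup T_i$ does not pass through it. Here $L_i$ is a disk.

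\begin{lemma}
Every smoothing $\mc X$ of $X$ extends to a deformation $(\mc X^\circ,\mc T)$ of $(X^\circ,T)$ that is trivial near $T$. The morphism $\phi$ extends to $\phi\colon\mc X^\circ\to\mc U$, where $\mc U$ is a deformation of $U$.
\end{lemma}

\begin{proof}
Cover $\phi^{-1}(0)$ by a Stein neighborhood of $o$ and disjoint neighborhoods of the $T_i$, overlapping in Stein neighborhoods of annuli in the $(-1)$-curves. After shrinking, $\mc X$ is trivial on the overlaps, so we can glue it to the trivial deformations. The result blows down because $R^1\phi_*\OO_{X^\circ}=0$ \cite{W}.
\end{proof}

The components $\mc L_i=L_i\times\Delta$ of $\mc T$ are embedded in $\mc U$ by $\phi$. By taking rapidly decreasing coefficients along each chain, we find a $\phi$-ample effective Cartier divisor $\mc H$ with support $\mc T$. In particular $\mc X^\circ\setminus\mc T$ is affine over $\mc U$. We put
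\[
\mc R^\circ=\bigoplus_{m\ge0}\phi_*\OO_{\mc X^\circ}\bigl(m(K_{\mc X^\circ}+\mc T)\bigr).
\]

\section{From log canonical algebras to canonical algebras}\label{sec:log}

\begin{proposition}\label{prop:glue}
If $\mc R^\circ$ is finitely generated, then so is $\mc R(\mc X)$.
\end{proposition}

\begin{proof}
Let $\mc W=\Proj\mc R^\circ$. The map $\mc X^\circ\dashrightarrow\mc W$ extracts no divisor, and $K_{\mc W}+\mc T_{\mc W}$ is $\mathbb Q$-Cartier and ample over $\mc U$. The threefold $\mc W$ need not be klt. We show that it is mildly singular near $\mc T_{\mc W}$, and we run the MMP only there.

For $s\ne0$, the surface $W_s$ is the log canonical model of $(X^\circ_s,T_s)$ over $U_s$. Hence $\mc X^\circ\dashrightarrow\mc W$ is a morphism outside the fiber over $0\in\mc U$. Moreover $K+T_s$ is the pull-back of $K_{W_s}+T_{W_s}$ plus an effective exceptional divisor. By Lemma~\ref{lem:peel}, this divisor contains all compact curves of $T_s$. Thus $\mc T_{\mc W}$ consists of the strict transforms of the $\mc L_i$.

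\emph{Step 1: the singularities along $\mc T_{\mc W}$.}
Let $g\colon S\to\mc L_i$ be the normalization of one of these strict transforms. By adjunction,
\[
(K_{\mc W}+\mc T_{\mc W}+W_0)|_S=K_S+\mathrm{Diff}+S_0,\qquad \mathrm{Diff}\ge0 .
\]
By the previous paragraph, $g_*(\mathrm{Diff}+S_0)=\theta\Sigma+L_i$ with $\theta<1$. Here $\Sigma$ is the section along which $\mc L_i$ meets the next component of $\mc T$, and it is omitted if there is none. The pair $(\mc L_i,\theta\Sigma+L_i)$ is plt, and the displayed divisor is $g$-ample. By the negativity lemma, every $g$-exceptional curve has coefficient less than $1$ in $\mathrm{Diff}+S_0$. But such a curve lies in the Cartier divisor $S_0$. So $g$ is an isomorphism, and $S$ has only one point over $0\in\mc U$. Call its image $w_i\in\mc W$.

The pair on $S$ remains plt after adding a small multiple of a general hypersurface through $0\in\mc U$. Apply inversion of adjunction \cite[Theorem~4.9]{K13}, letting the coefficient of $W_0$ tend to $1$. We find that $(\mc W,\mc T_{\mc W}+W_0)$ is lc near $w_i$ and has there no lc center contained in the fiber over $0$. So $W_0$ is normal, hence smooth, at the general point of each curve of this fiber through $w_i$. Choose a small neighborhood $\Omega$ of $\{w_1,\dots,w_t\}$ such that $W_0\cap\Omega$ is smooth outside the $w_i$.

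\emph{Step 2: a minimal model over $\mc X^\circ$.}
Let $\mc Z$ be the normalized graph of $\mc X^\circ\dashrightarrow\mc W$. Functions on $\mc X^\circ\setminus\mc T$ have no poles on $\mc W\setminus\mc T_{\mc W}$. So we have a morphism $\mc W\setminus\mc T_{\mc W}\to\mc X^\circ\setminus\mc T$, and $\mc Z\to\mc W$ is an isomorphism outside $\mc T_{\mc W}$. Over $\Omega$, the family $\mc Z\to\Delta$ is smooth outside the fibers over the $w_i$. Take a log resolution that changes only these fibers, and run the MMP over $\mc Z$ with the reduced central fiber as boundary. We obtain
\[
\mc X^\circ\xleftarrow{\ f\ }\mc Y\xrightarrow{\ \psi\ }\mc W .
\]
Put $\mc B=(Y_0)_{\rm red}$. Then $(\mc Y,\mc B)$ is $\mathbb Q$-factorial and dlt over $\Omega$, and $K_{\mc Y}+\mc B$ is nef over $\mc Z$. Write
\[
K_{\mc Y}+\mc B+\mc T_{\mc Y}=\psi^*(K_{\mc W}+W_0+\mc T_{\mc W})+\mc F .
\]
The divisor $\mc F$ is effective, $\psi$-exceptional, and lies over $\mc T_{\mc W}$. Every $f$-exceptional divisor lies over some $w_i$, so it appears in $\mc F$ by Step~1.

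Let $\gamma$ be a curve contracted by $f$ but not by $\psi$. Then $\psi(\gamma)\not\subset\mc T_{\mc W}$ by Step~1. Hence $\gamma\not\subset\mc F$ and $f(\gamma)\notin\mc T$, so $(K_{\mc Y}+\mc B)\cdot\gamma>0$. Therefore $K_{\mc Y}+\mc B$ is $f$-nef. Since $\mc X^\circ\to\Delta$ is smooth outside $o$, the negativity lemma shows that $f$ is an isomorphism outside $o$.

\emph{Step 3: $f$ is small.}
Suppose that $\Xi$ is an $f$-exceptional divisor. It is disjoint from $\mc T_{\mc Y}$, and $(\mc Y,\mc B+\mc T_{\mc Y})$ is dlt over $\Omega$. By the bound on the length of extremal rays, $K_{\mc Y}+\mc B+\mc T_{\mc Y}+bf^*\mc H$ is nef over $\Omega$ for $b\gg0$. Run the MMP of this pair over $\Omega$ with scaling of $f^*\mc H$. It contracts $\mc F$, hence $\Xi$.

At every stage, an intersection of $\Xi$ with a component of $\mc T$ is a union of lc centers. The MMP is an isomorphism at the general point of an lc center of its output. So $\Xi$ stays disjoint from $\mc T$, and the transform of $f^*\mc H$ stays trivial on $\Xi$. But every contracted ray is positive on this transform. This is a contradiction.

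Thus $f$ is small and $K_{\mc Y}$ is $f$-nef. As $\mc X$ has rational singularities \cite{E}, we have $R^1f_*\OO_{\mc Y}=0$. The fibers of $f$ have dimension at most one, so nef line bundles are $f$-generated (cf.\ \cite[\S3.4]{V}). Hence $\mc R(\mc X)=\bigoplus f_*\OO(mK_{\mc Y})$ is finitely generated.
\end{proof}

\section{Smoothings with finitely generated canonical algebra}\label{sec:pos}

In this section $(d,t)$ is in the list \eqref{eq:list}. Finite generation is unaffected by a finite base change in $s$, so we allow one.

\begin{lemma}\label{lem:V}
There are a projective bimeromorphic morphism $\mc V\to\mc U$, a reduced divisor $\mc B\subset\mc V$ and an integer $N\ge1$ with the following properties.
\begin{enumerate}
\item The fiber over $0\in\mc U$ is a smooth rational surface $E$. It meets the other component of $V_0$ in a smooth rational curve $C$ with $C^2=d-t$ on $E$. Along $C$ the threefold has equation $cz=s^N$, with $E=\{z=s=0\}$. Elsewhere it is smooth over $\Delta$.
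\item $B=\mc B|_E$ is a disjoint union of chains with first curves $L_1,\dots,L_t$, and $C$ meets exactly these first curves. Each curve of $B$ is cut out by a Cartier component of $\mc B$.
\item $\mc R^\circ_m$ consists of the sections of $m(K_{\mc V}+\mc B)$ with arbitrary poles along $E$.
\item $K_E+B$ is not pseudo-effective.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct $\mc S\to\mc U$ satisfying (1).

For type $(4,3)$, equations of the $\mc L_i\subset\mc U$ can be chosen so that $\ell_1+\ell_2+\ell_3$ equals $s^N$ or $0$. In the first case, blow up $(\ell_1,\ell_2,s^N)$. The exceptional surface is $\mathbb P^2$, on which $C$ and the $\mc L_i$ cut four general lines.

For $d=t+2$, we may write $\mc U$ as $x_1x_2=x_3^2-s^{2N}$ or $x_1x_2=x_3^2$. In the first case, blow up $(x_1,x_2,x_3,s^N)$. The exceptional surface is a smooth quadric, and $C$ is a hyperplane section. If $L_i$ is the $x_1$-axis, then $\mc L_i$ is a graph over the $(x_1,s)$-plane, necessarily of the form
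\[
x_3\mp s^N=gx_1,\qquad x_2=g\,(x_3\pm s^N),\qquad g(x_1,0)=0 .
\]
So each $\mc L_i$ cuts a line on the quadric, and these lines meet $C$ in distinct points.

In the two remaining cases, all $\mc L_i$ contain a common section, which is the singular locus if $d=t+2$. Blow it up, and then blow up the central fiber of the exceptional divisor $\mc G$. We get (1) with $N=1$ and the surface $\mathbb F_{d-t}$. On it, the $\mc L_i$ cut fibers and $\mc G$ cuts the negative section.

Let $\mc A\subset\mc S$ be the sum of the $\mc L_i$ and, if present, $\mc G$. Away from $C$ it has simple normal crossings relative to $\Delta$. For small $s\ne0$, the map $X_s^\circ\to S_s$ is a morphism. Let $V_s\to S_s$ be the largest sequence of blow-ups at nodes of the total transform of $A_s$ through which it factors. The same blow-ups along sections define $\mc V\to\mc S$. Let $\mc B$ be the transform of $\mc T$.

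No center of $X^\circ_s\to V_s$ is a node of the total transform of $A_s$. So this morphism contracts only terminal segments of the chains, and their images stay disjoint. This gives (2). For the same reason, $K_{X_s^\circ}+T_s$ is the pull-back of $K_{V_s}+B_s$ plus an effective exceptional divisor. This gives (3).

If $K_E+B$ were pseudo-effective, its negative part would contain $B$ by Lemma~\ref{lem:peel}. For (4) it is therefore enough to find a nef curve $F$ with $K_E\cdot F<0$ and $(K_E+B)\cdot F\le0$. On $\mathbb P^2$ take a general line, and on $\mathbb F_{d-t}$ a general fiber. On the quadric, a general line of one of the rulings works, unless each ruling contains three of the $L_i$.

In this last case, call one of the nine nodes \emph{plain} if no curve of $B$ lies over it. The curves following $L_i$ in its chain lie over a single node on $L_i$. So any five of the lines have a plain node among their six intersection points. Hence no line contains all plain nodes, and there are two plain nodes that are not on a common line. Let $F$ be the strict transform of a general $(1,1)$-curve through them. Then $K_E\cdot F=-2$ and $B\cdot F=2$.
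\end{proof}

\begin{theorem}\label{thm:pos}
Koll\'ar's conjecture holds for every smoothing of a weighted homogeneous surface singularity with rational central curve and with type in \eqref{eq:list}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:glue} it suffices to treat $\mc R^\circ$. From the local equation,
\begin{equation}\label{eq:gr}
\OO_{\mc V}(-jE)/\OO_{\mc V}(-(j+1)E)\cong\OO_E(\lfloor j/N\rfloor C),\qquad K_{\mc V}|_E=K_E+C .
\end{equation}
Filter $\mc R^\circ$ by the order along $E$. Then
\[
\operatorname{gr}\mc R^\circ\subset\Lambda[s]/(s^N-u),\qquad
\Lambda=\bigoplus_{m\ge0,\ k\in\mathbb Z}H^0\bigl(E,m(K_E+B)+kC\bigr),
\]
where $u$ is the section defining $C$. By Lemma~\ref{lem:V}(4), the terms with $m>0$ and $k\le0$ vanish. So $\Lambda$ is an adjoint ring, and it is finitely generated. Indeed, by the MMP with scaling and abundance for surfaces, the positive part of $K_E+B+\lambda C$ is semiample and piecewise linear in $\lambda$, with finitely many rational pieces.

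We claim that every bihomogeneous element of $\Lambda$ has a power that lifts to $\mc V$. Restriction identifies the Picard groups of the germ $\mc V$ and of $E$, by the exponential sequence. Suppose that $H^1(E,M)=0$ and $M\cdot C\ge0$. Restricting to $C\cong\mathbb P^1$, we get $H^1(E,M+jC)=0$ for all $j\ge0$. By \eqref{eq:gr} and the theorem on formal functions, all sections of such an $M$ lift. This proves the claim for $m=0$.

For $m>0$, put $\lambda=k/m>0$ and take the Zariski decomposition $K_E+B+\lambda C=P+Z$. As in \cite{HM}, remove the common part of $B$ and $Z$:
\[
\Theta=B-\min(B,Z),\qquad Z'=Z-\min(B,Z).
\]
By Lemma~\ref{lem:peel}, $\lfloor\Theta\rfloor\le\sum L_i$, so $(E,\Theta)$ is plt. If $Z'\ne0$, it is negative on one of its components. That component is not in $\Theta$, so it is a $(-1)$-curve. Contract it and repeat. We reach a smooth surface $E_1$ with a plt pair $(E_1,\Theta_1)$, such that $P$ is the pull-back of $K_{E_1}+\Theta_1+\lambda C_1$. Moreover $Z'$ is a positive combination of the total transforms $e_a$ of the contracted curves.

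We have $H^1(E,e_a)=0$. For small $\delta>0$ the divisor $\lambda C_1+\delta\lfloor\Theta_1\rfloor$ is nef and big, because $C\cdot L_i>0$. So $H^1(E,lP)=0$ for divisible $l>0$, by Kawamata--Viehweg vanishing. A power of our element is the product of a section of some $lP$, of equations of the $e_a$, and of equations of curves of $B$. Each factor lifts, and the claim follows.

Consequently $\Lambda[s]/(s^N-u)$ is finite over a finitely generated subalgebra of $\operatorname{gr}\mc R^\circ$. So $\operatorname{gr}\mc R^\circ$ is finitely generated. By the Artin--Rees lemma, the filtration on each $\mc R^\circ_m$ defines the topology of the maximal ideal. By Nakayama's lemma, lifts of the generators generate $\mc R^\circ$.
\end{proof}

\section{Smoothings from families of rational surfaces}\label{sec:models}

From now on everything is algebraic. The base $\Delta$ is a Zariski neighborhood of $0\in\mathbb A^1$, which we shrink when necessary.

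\subsection{Models}

\begin{definition}\label{def:model}
Let $X$ be rational, given by \eqref{eq:DPD}. A \emph{model} of $X$ is a smooth projective family $\mc E\to\Delta$ of rational surfaces, with central fiber $E$, together with divisors $\mc C$ and $\mc T=\bigsqcup\mc T_i$ as follows.
\begin{enumerate}
\item $\mc C$ is a family of smooth rational curves, with central fiber $C$. For $s\ne0$ the fiber of $\mc T_i$ is the dual chain $T_i$. Only its first component $\mc L_i$ meets $\mc C$. It meets $C$ transversally at $p_i$, and $\mc C|_C\sim D_0$.
\item For $s\ne0$, every curve on $E_s$ meets $C_s\cup T_s$.
\item $\mc C+\mc T$ has simple normal crossings relative to $\Delta$, with the one possible exception that follows.
\end{enumerate}
We allow $\mc L_1|_E=R+G$, where $R$ is a $(-2)$-curve inserted between $C$ and a copy of $T_1$ with first curve $G$. In this case we require prime divisors $\mc M,\mc G,\mc G'$ and, near $R$, an identity
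\begin{equation}\label{eq:pinch}
s^r=f_1+f_2,\qquad \dv f_1=\mc L_1+\mc G',\quad \dv f_2=\mc M+\mc G .
\end{equation}
Each of $\mc C,\mc G,\mc G'$ must meet $R$ transversally in one point, these three points must be distinct, and $\mc G\cap\mc T_1\subset E$. We then call the model \emph{pinched of order $r$}.
\end{definition}

Fix $N\ge1$. Let $c$ be the section defining $\mc C$, and let $z$ be the tautological section on the total space of $\OO(-\mc C)$. Put
\[
\mc V=\{cz=s^N\}.
\]
For $s\ne0$ its fiber is $E_s\setminus C_s$. Its central fiber is $E\cup Y$, where $Y$ is the total space of $\OO_C(-C)$. The valuation of $Y$ is monomial along $C\subset\mc E$, with weights $1$ on $s$ and $N$ on $c$. We use the same letters for horizontal divisors of $\mc E$ and for their pull-backs to $\mc V$.

\begin{lemma}\label{lem:smoothing}
There is a smoothing $\mc X$ of $X$ that is isomorphic in codimension one to $\mc V\setminus(E\cup\mc T)$. Suppose that a rational pluricanonical form $\sigma$ is regular on $\mc E\setminus(E\cup\mc C\cup\mc T)$, and let $\mc N$ be the closure of its zero set there. If $\mc R(\mc X)$ is finitely generated, then so is the $\mathbb C$-algebra
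\[
A=\OO\bigl(\mc V\setminus(E\cup\mc T\cup\mc N)\bigr).
\]
\end{lemma}

\begin{proof}
Contract the chains in all fibers, getting $\mc E\to\overline{\mc E}$ with $H^1(\OO_{\overline{\mc E}})=0$ \cite{A,W}. We claim that for $k\ge1$ the sequence
\[
0\to\OO_{\overline{\mc E}}((k-1)\mc C)\to\OO_{\overline{\mc E}}(k\mc C)\to\OO_{\mc C}\Bigl(k\mc C+\sum\lfloor k\beta_i\rfloor\mc L_i\Bigr)\to0
\]
is exact. The pole order along $\mc L_i$ is at most $k\beta_i$ because $T_i$ is negative definite. So only surjectivity at $p_i$ needs proof. Put $n_0=k$ and $n_j=\lfloor n_{j-1}/[b_{i,j},b_{i,j+1},\dots]\rfloor$. Let $\mc P=k\mc C+\sum_jn_j\mc T_{i,j}$, where the $\mc T_{i,j}$ are the components of $\mc T_i$. Then $\mc P$ is nef on the general fiber of $\mc T_i$. If the chain is not pinched, $\mc P$ is nef on its central fiber. If it is pinched, then $\mc P-(k-n_1)\mc G$ is nef on the central fiber, since it has degree zero on $R$ and the same degrees as $\mc P$ on the general fiber. A nef line bundle on a rational exceptional curve is generated near that curve and has no $H^1$ there \cite{A}, so it is also generated near it on $\mc E$. As $k\ge n_1$ and $p_1\notin\mc G$, the claim follows.

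Since $X$ is rational, the third sheaf has no $H^1$. By induction the other two have none. Hence the ring $\Lambda=\bigoplus_kH^0(\overline{\mc E},k\mc C)$ is finitely generated. If $u\in\Lambda_1$ defines $\mc C$, then $u,s$ is a regular sequence and $\Spec\Lambda/(u,s)=X$. So $\mc X=\Spec\Lambda/(u-s^N)$ is a deformation of $X$. By Definition~\ref{def:model}(2), $C_s$ is ample on $\overline E_s$ for $s\ne0$. Thus $X_s=E_s\setminus(C_s\cup T_s)$, which is smooth. The natural map $\mc V\setminus(E\cup\mc T)\to\mc X$ is an isomorphism for $s\ne0$, and is birational on the central fibers.

Finally, multiply $\sigma$ by a power of $s$ so that it has order zero along $Y$. Then $A$ is the degree zero part of $\mc R(\mc X)[1/\sigma]$. Note that $\mc X$ has one singular point, so finite generation on $\mc X$ is equivalent to finite generation for the analytic germ.
\end{proof}

\subsection{A flip}
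Consider a pinched model with $d\ge t$, and take $N>r$. Put
\[
\rho=(N-r)/r .
\]
At $p_1=R\cap C$ take the monomial valuation with weight $\rho$ on $R$ and weight $1$ on $C$. Let $\widehat E\to E$ be the shortest sequence of blow-ups that extracts it, and let $R^+$ be the last exceptional curve.

Suppose that $\mc M\subset\mc N$, and that $\mc N$ lies in the connected component $\mc Z$ of $\mc T\cup\mc N$ containing $\mc L_1$. Suppose also that each component of $\mc Z$ cuts on $E$, apart from $R$, a single reduced irreducible curve, that these curves are distinct, and that only $\mc L_1$ and $\mc M$ meet $R$. Let $Z\subset\widehat E$ consist of the strict transform of $\mc Z\cap E$ and the exceptional curves between $R$ and $R^+$.

\begin{proposition}\label{prop:flip}
Assume that there is an effective divisor $F$ with support $Z$ that is orthogonal to every curve of $Z$, and that no multiple of $F$ moves. Then $A$ is not finitely generated.
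\end{proposition}

\begin{proof}
\emph{Step 1: the flip of $R$.}
On an analytic neighborhood of $R$ in $\mc E$, a line bundle is determined by its degree. Write $f_1=ap$ and $f_2=bp'$, where $a,b,p,p'$ define $\mc G',\mc G,\mc L_1,\mc M$. The sections $a,b$ generate $\OO(\mc C)$. After rescaling them by units we have $c=a+b$, and so
\[
cp+b(p'-p)=s^r .
\]
The map $(c:b\,;p,p',s)$ identifies the germ of $\mc E$ along $R$ with this hypersurface in $\OO_{\mathbb P^1}(-1)^{\oplus2}\times\Delta$. Substitute $c=\xi^N$, $z=\zeta^N$, $s=\xi\zeta$ and $p'-p=\xi^rq$. We get the normal fourfold
\[
W=\{\xi^{N-r}p+bq=\zeta^r\},
\]
on which $\mathbb C^*$ acts with weights $(1,N,-N,-N-r,-1)$ in $(\xi,b,p,q,\zeta)$. Near $R$ we have $\mc V=(W\setminus\{\xi=b=0\})/\mathbb C^*$ and $E=\{\zeta=0\}$. Replace this neighborhood by $(W\setminus\{p=q=\zeta=0\})/\mathbb C^*$, and call the result $\mc V^+\supset E^+$. The new curve is $\{\xi=b=0\}$. Neither $p$ nor $p'$ vanishes along it.

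On $E$, the curves $R$ and $C$ have the local equations
\[
pb=-\xi^{N-r}p^2/q,\qquad c/b=-\xi^rq/p .
\]
Hence the new curve is $R^+$. The surface $E^+$ is toric near it, and $\widehat E\to E^+$ contracts $R$ and the other exceptional curves of $\widehat E\to E$.

\emph{Step 2: every $f\in A$ is regular and constant along $E$.}
Suppose first that $f$ has no pole along $E$. For large $n$, the function $(pp')^nf$ is holomorphic on $W$ outside $\{\xi=b=0\}$. This set has codimension two, so the function extends. Therefore $f|_E$ has no pole along $R^+$. Its polar divisor on $\widehat E$ is nef. It is supported on $Z$ and on negative definite chains disjoint from $Z$. So it is a multiple of $F$, and $f|_E$ is constant by assumption. If $f$ had a pole of order $j>0$ along $E$, then $s^jf|_E$ would be a nonzero constant. But it vanishes on $C$, because $s^jf$ vanishes on $Y$.

\emph{Step 3: a nef divisor.}
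Let $\mc D$ be the divisor with support $\mc Z$ in which each component has the coefficient that its curve has in $F$. Its strict transform $\mc D^+$ on $\mc V^+$ is $\mathbb Q$-Cartier and does not contain $R^+$. The pull-back of $\mc D^+$ to $\widehat E$ agrees with $F$ outside the curves contracted by $\widehat E\to E^+$. Both divisors are orthogonal to these curves, so they are equal. Thus $\mc D^+|_{E^+}$ is nef.

Since $\OO(\mc C)$ is globally generated, $\mc V$ is projective over $\Spec\OO(\mc V)$, and $E$ is a fiber. The divisor $\mc D$ is big: this morphism is birational if $d>t$, and its general fiber is a curve meeting $\mc L_1$ if $d=t$. Take a projective resolution $\widehat{\mc V}\to\mc V$ that dominates $\mc V^+$, and let $\widehat{\mc D}$ be the pull-back of $\mc D^+$. Write $k_0\widehat{\mc D}\sim\mc H_1+\mc H_2$, with $\mc H_1$ ample and $\mc H_2$ effective.

\emph{Step 4.}
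Suppose that $A$ is finitely generated. By Step~2, we can choose generators that vanish on $E$. Take a curve of $\mc Z\cap E$ other than $R$. Let $v$ be the monomial valuation along it with weight $1$ on $\mc Z$ and a very large weight on $E$. Then $v\ge0$ on the generators, hence on $A$.

For every $k>0$, the divisor $k\widehat{\mc D}+\mc H_1$ is ample on the fiber over $E$. So some multiple $l(k\widehat{\mc D}+\mc H_1)$ has a global section that does not vanish at the center of $v$. This gives $f\in A$ with
\[
v(f)=l\,v(\mc H_2)-l(k+k_0)\,v(\mc D).
\]
For large $k$ this is negative, a contradiction.
\end{proof}

\section{Weighted homogeneous surface singularities with small central node}\label{sec:neg}

\subsection{The counterexamples}

\begin{theorem}\label{thm:neg}
Let $t\ge3$ and $t-1\le d\le t+2$, and suppose that $(d,t)$ is not in \eqref{eq:list}. Then some rational weighted homogeneous surface singularity of type $(d,t)$ has a smoothing whose canonical algebra is not finitely generated.
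\end{theorem}

Together with Theorem~\ref{thm:pos} and \cite[Theorem~III]{PS26}, this proves Theorem~\ref{thm:main}.

We use the following notation. If two curves, or two families of curves, $L$ and $L'$ cross at a given point, then $L\xrightarrow{w}L'$ means that we blow up this point $w$ times along $L'$. The first $w-1$ exceptional curves are $(-2)$-curves, and we append them to the chain starting with $L$. The last one is a $(-1)$-curve.

We write pluricanonical forms as $2$-forms with rational exponents. If $\sigma$ has orders $u-1$ and $u'-1$ along $L$ and $L'$, and no other zeros or poles at the point, then its order along the $(-1)$-curve is $u+wu'-1$.

\begin{proof}
By Lemma~\ref{lem:smoothing}, it suffices to give a model, an integer $N$ and a form $\sigma$ for which $A$ is not finitely generated.

\medskip
\textbf{Case A: $d=t+2$ and $t\ge7$.}
Put $b=t-3\ge4$. On $\mathbb P^1\times\mathbb P^1$, let $H_1,H_2,H_3$ be the lines $y=\infty,0,1$. Let $V_1,\dots,V_b$ be the lines $x=\infty,0,x_3,\dots,x_b$, where the $x_j$ are distinct primes. Let $C$ be a general $(1,1)$-curve. Choose $w'\gg w\gg0$ and perform
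\begin{gather}
H_3\xrightarrow{w}V_1,\qquad V_j\xrightarrow{w}H_1\quad(j\ge4),\notag\\
V_3\xrightarrow{w'}H_1\xrightarrow{w'}V_2\xrightarrow{w'}H_2\xrightarrow{w'}V_1\xrightarrow{w'}H_1 .\label{eq:cycle}
\end{gather}
Blow up each other node of the grid once. Call the resulting surface $E$. Then $E\times\mathbb A^1$ is a model of type $(t+2,t)$. We take $N=1$.

Put $u=(2w+1)/((b+1)w+2)\in(0,1)$. Assign the numbers $u/w,u,u$ to $H_1,H_2,H_3$. Assign $(1-u)/w$ to $V_1$ and $1-u$ to the other $V_j$. The sums of $1$ minus these numbers over the two rulings are equal. So there is a form $\sigma$ whose order along each line is its number minus $1$, and whose only other zero or pole on the quadric is $C$. Its order is positive along the five $(-1)$-curves of \eqref{eq:cycle}, and zero along all the other exceptional $(-1)$-curves.

Let $Z$ be the union of the chains and of these five curves. If the blow-ups \eqref{eq:cycle} are omitted, the curves $H_1,V_1,H_2,V_2,V_3$ have self-intersections
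\[
-(b-3)w,\quad -w,\quad -(b-2),\quad -1,\quad -2 .
\]
Hence $Z$ is negative definite for $w\gg0$. Let $P=C+\sum c_aZ_a$ be orthogonal to all curves $Z_a$ of $Z$. Then all $c_a$ are positive, $P$ is nef and big, and $A=\bigoplus_kH^0(E,\lfloor kP\rfloor)$.

If $A$ is finitely generated, then $P$ is semiample \cite{Z}. So some curve in $|nP|$ is disjoint from $Z$. Let $\Phi(x,y)$ be its equation. The four corner coefficients of $\Phi$ are nonzero. On $V_1$ and on $V_2$ its only root is $y=1$. Comparing the corner coefficients, we see that the products of the roots of $\Phi$ on $H_1$ and on $H_2$ agree. The roots on $H_1$ are among $x_4,\dots,x_b$. Those on $H_2$ are among $x_3,\dots,x_b$, and they include $x_3$, because $P$ is positive on the curve over $H_2\cap V_3$. This contradicts unique factorization.

\medskip
\textbf{Case B: $d=t+1$ and $t\ge4$.}
Put $k=t-3$ and $\nu=16k+40$. On $\mathbb P^2\times\Delta$, with coordinates $(x:y:h)$, let $\mc C=\{h=0\}$, $\mc M=\{y=0\}$ and $\mc L_i=\{\ell_i=0\}$, where
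\[
\ell_1=y-s^r\ell_3,\quad \ell_2=x,\quad \ell_3=h+x-\sqrt2\,y,\quad \ell_{3+j}=x-jy\quad(1\le j\le k).
\]
First blow up the section $O=(0:0:1)$, with exceptional divisor $\mc G$. The central fiber of $\mc L_1$ becomes $R+G$, where $R=\{y=0\}$ and $G$ lies over $O$. Then perform
\[
\mc L_3\xrightarrow{2}\mc L_1\xrightarrow{4}\mc L_2\xrightarrow{\nu}\mc L_3,\qquad
\mc L_{3+j}\xrightarrow{4}\mc L_3,\qquad \mc L_{3+j}\xrightarrow{1}\mc L_1 .
\]
All centers avoid $R\cap G$. Let $\mc G'$ be the last exceptional divisor over $\mc L_1\cap\mc L_3$. The identity $s^r=y/\ell_3-\ell_1/\ell_3$ is of the form \eqref{eq:pinch}. So we have a pinched model of type $(t+1,t)$.

Let $\omega$ be the standard $2$-form of degree $3$ on $\mathbb P^2$. Put $\sigma=\omega\,y^\theta h^{-\lambda}\prod\ell_i^{u_i-1}$, where
\[
(u_1,u_2,u_3,u_{3+j},\theta,\lambda)=\tfrac1\nu\,(20,\ 4k+5,\ 5,\ 16k+20,\ 16k-5,\ 25).
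\]
This form has degree zero. We have $u_2+\theta=k(1-u_{3+j})$ and
\[
2u_1+u_3+\theta=u_1+4u_2=u_{3+j}+4u_3=u_{3+j}+u_1=1,\qquad u_2+\nu u_3>1 .
\]
So $\mc N$ consists of $\mc M$ and the last exceptional divisor over $\mc L_2\cap\mc L_3$. Hence $\mc Z=\mc N\cup\mc T_1\cup\mc T_2\cup\mc T_3$.

Omit for a moment the blow-ups at $L_1\cap L_3$ and $L_2\cap L_3$; all their exceptional curves lie in $Z$. Then $\mc Z\cap E$ consists of the curve $R$, with $R^2=0$, and two chains attached to it. They are $[k+2,2,2,2]$, starting with $G$, and $[4k-1,4]$, formed by $L_3$ and $L_2$. Passing to $\widehat E$ and contracting the curves between $R$ and $R^+$ lowers $R^2$ by $\rho$. So the divisor $F$ of Proposition~\ref{prop:flip} exists if we choose $r$ and $N$ with
\[
\rho=\frac{4}{4k+5}+\frac{4}{16k-5}<1 .
\]

Suppose that a multiple of $F$ moves. Then some multiple defines a pencil without base points. A general member meets $R^+$, and it is disjoint from $Z$ and from the curves between $R^+$ and $C$. Let $\Phi=0$ be its image in $\mathbb P^2$, of degree $n$ and multiplicity $n-m$ at $O$. Its tangent cone $\varphi(x,y)$ at $O$ is a product of factors $x-jy$ with $0\le j\le k$. The same holds for its restriction to $L_3$.

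Apart from $O$, the curve meets $R$ only at $p_1=(1:0:0)$, with multiplicity $m>0$. There $\Phi$ has order $m$ for the weights $\rho$ on $y$ and $1$ on $h$. Since $\rho<1$ and $\Phi$ has degree $m$ in $h$, it follows that
\[
\Phi\equiv h^m\varphi(x,y)\pmod{y^2}.
\]
Restrict to $L_3$, where $h=-(x-\sqrt2\,y)$, and compare the coefficients of $x^n$ and $x^{n-1}y$. We get $m\sqrt2\in\mathbb Z$, which is absurd. So Proposition~\ref{prop:flip} applies.

\medskip
\textbf{Case C: $(d,t)=(3,3)$.}
On $\mathbb P^2\times\Delta$ put
\[
Q=yh+s^rx(x-h),\qquad c=x+y-h,\qquad \ell=y+s^r(x-h).
\]
Let $\mc L_1,\mc L_2,\mc C,\mc M,\mc G$ be defined by $Q,x,c,h,\ell$. Perform
\[
\mc L_1\xrightarrow{3}\mc L_2\ \text{ at }(0:0:1),\qquad
\mc L_2\xrightarrow{3}\mc L_1\ \text{ at }(0:1:0).
\]
Then blow up $(1:0:1)$ four times along $\mc L_1$, and let $\mc T_3$ consist of the first three exceptional divisors. We get $C^2=0$ and the chains
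\[
T_1=[4,2,2],\qquad T_2=[3,2,2],\qquad T_3=[2,2,2].
\]
For $s\ne0$, a curve disjoint from $C_s$ is exceptional or is a line through $(1:0:1)$, so it meets $T_s$. We have $R=\{h=0\}$ and $G=\{y=0\}$. The identity $s^r=(Q-\ell h)/(x-h)^2$ is of the form \eqref{eq:pinch}, with $\mc G'$ the last exceptional divisor over $(0:1:0)$. So this is a pinched model of type $(3,3)$.

Put $\sigma=\omega\,Q^{u_1-1}x^{u_2-1}h^\theta c^{-\lambda}$ with $(u_1,u_2,\theta,\lambda)=\frac1{11}(2,3,1,8)$. It has degree zero, and
\[
u_1+3u_2=3u_1+u_2+2\theta=4u_1+(1-\lambda)=1 .
\]
So $\mc N=\mc M$ and $\mc Z=\mc M\cup\mc T_1\cup\mc T_2$. Without the blow-ups at $(0:1:0)$, we have $R^2=1$, with the chains $[4,2,2]$ and $[2]$ attached. Thus $F$ exists for
\[
\rho=1+\tfrac3{10}+\tfrac12=\tfrac95 ,
\]
and we take $r=5$ and $N=14$.

Suppose that a multiple of $F$ moves, and define $\Phi$, of degree $n$, as in Case~B. The curve meets $R$ only at $p_1=(1:-1:0)$. There $\Phi$ has order $n$ for the weights $9/5$ on $h$ and $1$ on $x+y$. So, up to a scalar,
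\[
\Phi\equiv(x+y)^n+a\,(x+y)^{n-1}h\pmod{h^2}
\]
for some $a\in\mathbb C$. The curve meets $L_2$ only at $(0:0:1)$. There $\Phi$ has order $n$ for the weights $3$ on $x$ and $1$ on $y$. So $y^{n-1}h$ does not occur in $\Phi$, and $a=0$. On the other hand, the curve meets $G$ only at $(0:0:1)$, with multiplicity $n/3$, and at $(1:0:1)$. Hence $\Phi(x,0,h)=x^{n/3}(x-h)^{2n/3}$, and $a=-2n/3$. This is a contradiction, so Proposition~\ref{prop:flip} applies again.

\medskip
\textbf{Case D: the remaining types with $d\le t$.}
Take a model from Case~B or~C, and let $i\ne1$ be an index for which $u_i$ is defined. Blow up $\mc C\cap\mc L_i$, and then a general section of the exceptional divisor. The first exceptional divisor becomes a family of $(-2)$-curves, and we put it at the head of $\mc T_i$. This lowers $d$ by one and keeps $t$. It replaces $\beta_i$ by $(1+\beta_i)/(2+\beta_i)>1/2$.

Assume that the new $d$ equals $t$, or that it equals $t-1$ and $\beta_j+\beta_l>1$ for distinct $j,l\ne i$. Then the new singularity is rational. Moreover, after the first blow-up, $C_s\cup\bigcup_{j\ne i}T_{j,s}$ supports a divisor of positive square. So only finitely many curves are disjoint from it, and the second center avoids them. This gives Definition~\ref{def:model}(2), so we again have a model.

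Along the last exceptional divisor, $\sigma$ has order $u_i+1-\lambda>0$. So both new divisors lie in $\mc T\cup\mc N$. The valuation of $Y$ is unchanged, and therefore so is the ring $A$.

In Case~B we apply this first with $i=2$, and get type $(t,t)$. We then apply it with $i=3$, and get type $(t-1,t)$; here $\beta_2+\beta_4>\frac12+\frac45$. This covers $t\ge4$. In Case~C we apply it with $i=2$, and get type $(2,3)$; here $\beta_1+\beta_3=\frac3{10}+\frac34>1$.
\end{proof}

\subsection{An example}
The singularity of Case~C has a central $(-3)$-curve and the three branches
\[
[2,2,4],\qquad[2,4],\qquad[4].
\]
Its fundamental cycle is reduced, and its multiplicity is $9$. On the smoothing with $(r,N)=(5,14)$, we have $11K_{\mc X}\sim\mc M$, where $\mc M$ is swept out by a tangent line to the conic $Q$. The divisorial algebra of $\mc M$ is not finitely generated.

\begin{remark}
Theorem~\ref{thm:main} concerns all one-parameter smoothings, as Koll\'ar's conjecture does. The smoothings in Cases~B--D are special, since they use one particular ratio $N/r$. We do not claim that finite generation fails for every smoothing on the same component.
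\end{remark}

\end{document}
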